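\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}

\title{Characterizing prime powers via maximum shattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $c_v(d)$ be the largest limiting fraction of $d$-sets of coordinates that can be shattered by $v^d$ words over an alphabet of size $v$. Alon, Sivashankar and Zhu proved that $c_v(d)$ is at most
\[
b_v(d)=\prod_{i=1}^{d-1}\frac{v^d-v^i}{v^d-1}\;,
\]
with equality when $v$ is a prime power. For $d=2$, the assertion that no other alphabet attains this bound is equivalent to the prime power conjecture for projective planes. We prove this assertion for every $d\geq 3$. In fact, every other alphabet misses the bound by a factor $1-\Omega(v^{-2})$, uniformly in $d$. The proof combines the optimality conditions of a weighted version of the problem with a construction of translation groups.
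\end{abstract}

\section{Introduction}

A family of words $\mathcal{F}\subseteq [v]^n$ \emph{shatters} a set $S$ of coordinates if every word of $[v]^S$ is the restriction of a member of $\mathcal{F}$. Shattering a set of size $d$ takes at least $v^d$ words, and we are interested in how many such sets can be shattered by exactly $v^d$ words. We write $f_v(n,d)$ for this maximum, and set\footnote{Here and below $v\geq 2$. The existence of the limit is part of Claim \ref{claim:opt}.}
\[
c_v(d)=\lim_{n\to\infty} f_v(n,d)\Big/\binom{n}{d}\;.
\]
The problem was studied by Das and M\'esz\'aros \cite{DM} in the language of covering arrays. When $v$ is a prime power there is a natural construction. Index the words by the vectors of $\mathbb{F}_v^d$, and let the coordinates run through the non-zero linear functionals, each used about equally often. A $d$-set is then shattered exactly when its functionals are linearly independent, so $c_v(d)$ is at least
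\begin{equation}\label{eq:b}
b_v(d)=\prod_{i=1}^{d-1}\frac{v^d-v^i}{v^d-1}\;.
\end{equation}
Alon, Sivashankar and Zhu \cite{ASZ} showed that this construction is optimal. Their upper bound does not use the field, and gives
\begin{equation}\label{eq:ASZ}
c_v(d)\leq b_v(d)
\end{equation}
for every alphabet size $v$.

This leaves the problem of deciding for which $v$ the bound \eqref{eq:ASZ} is tight. The case $d=2$ is a famous question in disguise. If $M(v)$ is the largest number of mutually orthogonal Latin squares of order $v$, then the Motzkin--Straus theorem \cite{MS} gives
\begin{equation}\label{eq:d2}
c_v(2)=1-\frac{1}{M(v)+2}\;.
\end{equation}
Since $b_v(2)=1-\frac1{v+1}$, the bound is tight for $d=2$ precisely when there is a projective plane of order $v$. It is conjectured that $v$ must then be a prime power, but this is open already for $v=12$.

Our main theorem settles the problem for all $d\geq 3$, without relying on this conjecture.

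\begin{theorem}\label{thm:main}
If $v$ is not a prime power, then for every $d\geq 3$ we have
\[
c_v(d)\leq \left(1-\frac{1}{2400v^2}\right) b_v(d)\;.
\]
In particular, for each $d\geq 3$ we have $c_v(d)=b_v(d)$ if and only if $v$ is a prime power. Also, $\lim_{d\to\infty}c_v(d)=\prod_{i\geq 1}(1-v^{-i})$ if and only if $v$ is a prime power.
\end{theorem}

To put the size of the gap in context, note that if there is no plane of order $v$, then $M(v)\leq v-2$, and \eqref{eq:d2} gives $c_v(2)\leq (1-v^{-2})b_v(2)$. Theorem \ref{thm:main} gives a gap of this order whether or not a plane exists. We have not tried to optimize the constant $2400$.

\subsection{Related work and outline of the proof}

As we recall in Lemma \ref{lem:monotone}, the ratio $c_v(d)/b_v(d)$ does not increase with $d$. Hence a gap was already available for the orders at which planes are known not to exist, namely those excluded by Bruck and Ryser \cite{BR}, and $v=10$ \cite{LTS}. Theorem \ref{thm:main} covers all the remaining orders $12,15,18,20,\ldots$ as well. We stress that we do not determine $c_v(d)$ when $v$ is not a prime power. Taking products of alphabets shows that $c_v(d)\geq \prod_q b_q(d)$, where $q$ runs over the maximal prime powers dividing $v$, and this is far from our upper bound. It would be interesting to decide whether the product is the truth as $d\to\infty$.

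The reason that $d=3$ is more tractable than $d=2$ goes back to Veblen and Young \cite{VY}: in three dimensions one can project one plane onto another. Classical characterizations of finite affine spaces, such as that of Dembowski \cite{Dem}, exploit this for designs in which every line and plane is present and behaves correctly. A family that only comes close to \eqref{eq:ASZ} need not give such a design, since a constant fraction of the planes may be missing.

We proceed in two steps. In Section \ref{sec:weighted} we pass, as in \cite{ASZ}, to an optimization problem over weighted partitions of a set of size $v^d$. We show that if its value for $d=3$ is close to $b_v(3)$, then most of the partitions in an optimal solution lie in $v+1$ nearly complete ``pencils''. The tools here are the weight shifting argument of Frankl and R\"odl \cite{FR} and a weighted form of F\"uredi's proof \cite{Fur} of the stability of Tur\'an's theorem. In Section \ref{sec:main} we show that these pencils force $v$ to be a prime power. We do not try to restore the missing planes. Instead, we compose projections to obtain more than half of the elements of a translation group, and let Lagrange's theorem supply the rest. The arguments about fixed points, commutation and orders of translations are adapted from the classical theory of translation planes and nets (see \cite{Dem2}).

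\section{A weighted version of $c_v(d)$}\label{sec:weighted}

This section has two goals. The first is Lemma \ref{lem:monotone}, which reduces Theorem \ref{thm:main} to the case $d=3$. The second is Lemma \ref{lem:frames}, which describes nearly optimal solutions in that case. Throughout, we write $N_d=(v^d-1)/(v-1)$.

\begin{definition}
Let $X$ be a finite set.
\begin{enumerate}
\item A \emph{column} of $X$ is a partition of $X$ into at most $v$ classes. We write $a\wedge b$ for the common refinement of the partitions $a$ and $b$.
\item Two columns are \emph{orthogonal} if each has $v$ classes, and every class of one meets every class of the other in exactly $|X|/v^2$ points.
\item If $|X|=v^d$, then a sequence of columns $(a_1,\ldots,a_d)$ is a \emph{basis} if $a_1\wedge\cdots\wedge a_d$ consists of singletons. For a probability measure $w$ on the columns of $X$, we set
\[
\lambda(w)=\sum_{(a_1,\ldots,a_d)\text{ a basis}} w(a_1)\cdots w(a_d)\;.
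\]
\end{enumerate}
\end{definition}

A basis identifies $X$ with $[v]^d$. Thus its members are distinct and pairwise orthogonal. Also, if $H$ is a class of $a_1$, then the restrictions of $a_2,\ldots,a_d$ to $H$ form a basis of $H$.

\begin{lemma}\label{lem:monotone}
For every $d\geq 2$ we have
\[
\frac{c_v(d)}{b_v(d)}\leq \frac{c_v(d-1)}{b_v(d-1)}\;.
\]
\end{lemma}

As $c_v(1)=b_v(1)=1$, this lemma contains \eqref{eq:ASZ}. Its proof follows the approach of \cite{ASZ}, and we give it because we need the intermediate steps. The first part of the following claim is Rao's bound for orthogonal arrays \cite{Rao}.

\begin{claim}\label{claim:rao}
Let $a_1,\ldots,a_m$ be pairwise orthogonal columns of $X$, where $m\geq 2$. Then $m\leq (|X|-1)/(v-1)$. If equality holds, and a column $c$ is orthogonal to $a_j$ for every $j\neq i$, then $c=a_i$.
\end{claim}

\begin{proof}
For a column $a$ with $v$ classes, let $W_a$ be the space of real functions on $X$ that are constant on the classes of $a$ and have sum zero. It has dimension $v-1$, and it determines $a$. Orthogonal columns have orthogonal spaces, and all these spaces lie in the $(|X|-1)$-dimensional space of functions with sum zero. This proves the inequality. In the case of equality, $W_{a_i}$ is the orthogonal complement there of $\sum_{j\neq i}W_{a_j}$. Hence $W_c\subseteq W_{a_i}$, and comparing dimensions gives $c=a_i$.
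\end{proof}

\begin{claim}\label{claim:opt}
Let $d\geq 2$ and $|X|=v^d$. Then $c_v(d)=\max_w\lambda(w)$. Moreover, there is a maximizer $w$ whose support $\cC$ has the following properties.
\begin{enumerate}
\item The columns of $\cC$ are pairwise orthogonal, and so $|\cC|\leq N_d$.
\item For every $a\in\cC$ we have
\begin{equation}\label{eq:link}
c_v(d)=\sum_{(a,a_2,\ldots,a_d)\text{ a basis}} w(a_2)\cdots w(a_d)\leq (1-w(a))^{d-1}c_v(d-1)\;.
\end{equation}
\end{enumerate}
\end{claim}

\begin{proof}
Index a family of $v^d$ words of length $n$ by $X$. Each coordinate defines a column, by grouping the words according to their letter there, and a $d$-set is shattered exactly when its columns form a basis. So if $w$ is the empirical distribution of the $n$ columns, then the number of shattered $d$-sets is $\lambda(w)n^d/d!$. Every $w$ is a limit of such empirical distributions as $n\to\infty$. Therefore $c_v(d)$ exists and equals $\max_w\lambda(w)$.

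Among the maximizers, choose $w$ with the smallest support $\cC$. Suppose that two distinct columns $a,b\in\cC$ are not orthogonal. Then no basis contains both, so $\lambda$ changes linearly when we move weight between $a$ and $b$. We can therefore move all the weight of one of them to the other without decreasing $\lambda$, contrary to the choice of $w$. This and Claim \ref{claim:rao} prove the first property.

Denote the sum in \eqref{eq:link} by $\lambda_a$. The partial derivative of $\lambda$ with respect to $w(a)$ is $d\lambda_a$. At a maximum, the derivatives with respect to all positive coordinates are equal. Since $\sum_a w(a)\lambda_a=\lambda(w)$, it follows that $\lambda_a=c_v(d)$ for all $a\in\cC$. Finally, fix a class $H$ of $a$. Choose $d-1$ independent columns according to $w$ conditioned on being different from $a$. Their restrictions to $H$ form a basis of $H$ with probability at most $c_v(d-1)$, which gives the inequality in \eqref{eq:link}.
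\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:monotone}]
We have $1-1/N_d=v(v^{d-1}-1)/(v^d-1)$, so \eqref{eq:b} gives
\begin{equation}\label{eq:brec}
b_v(d)=(1-1/N_d)^{d-1}\,b_v(d-1)\;.
\end{equation}
Take $w$ and $\cC$ from Claim \ref{claim:opt}. Some $a\in\cC$ has $w(a)\geq 1/N_d$, and for this $a$ inequality \eqref{eq:link} yields $c_v(d)\leq (1-1/N_d)^{d-1}c_v(d-1)$. Now divide by \eqref{eq:brec}.
\end{proof}

For the rest of the paper we assume that $|X|=v^3$, and we write $N=N_3=v^2+v+1$. Note that if $a$ and $b$ are orthogonal, then $a\wedge b$ has $v^2$ cells, each of size $v$.

\begin{definition}
Let $\cC$ be a set of pairwise orthogonal columns of $X$. For distinct $a,b\in\cC$, the \emph{pencil} $\langle a,b\rangle$ is the set of all $c\in\cC$ such that each class of $c$ is a union of cells of $a\wedge b$.
\end{definition}

In the linear construction, the classes of a column are parallel planes, and a pencil consists of the columns whose planes contain a given direction. We will use two properties of pencils. First, if $c$ and $c'$ are distinct members of $\langle a,b\rangle$, then $a\wedge b$ refines $c\wedge c'$, and both have $v^2$ cells. Hence
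\begin{equation}\label{eq:pencil}
c\wedge c'=a\wedge b \qquad\text{and}\qquad \langle c,c'\rangle=\langle a,b\rangle\;.
\end{equation}
In particular, two different pencils have at most one common member. Second, the members of $\langle a,b\rangle$ induce pairwise orthogonal columns on the set of $v^2$ cells of $a\wedge b$. So by Claim \ref{claim:rao}, a pencil has at most $v+1$ members.

\begin{definition}\label{def:frame}
A \emph{frame} at $a\in\cC$ is a list of $v+1$ distinct pencils $P_0,\ldots,P_v$, all containing $a$, such that
\begin{enumerate}
\item $(a,b,c)$ is a basis whenever $b\in P_i\setminus\{a\}$, $c\in P_j\setminus\{a\}$ and $i\neq j$, and
\item $|P_0\cup\cdots\cup P_v|\geq N-(N-1)/100$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:frames}
Suppose that $v\geq 6$ and that
\[
c_v(3)\geq \left(1-\frac{1}{2000N}\right)b_v(3)\;.
\]
Then there is a set $\cC$ of pairwise orthogonal columns of $X$, at least $8N/9$ of which have a frame.
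\end{lemma}

The frames will come from the following stability version of Tur\'an's theorem. Given a graph with a probability measure $\mu$ on its vertices, its \emph{density} is the sum of $\mu(x)\mu(y)$ over all ordered pairs $(x,y)$ of adjacent vertices. We regard a vertex as non-adjacent to itself.

\begin{claim}\label{claim:stability}
Suppose that a $K_{r+1}$-free graph has density at least $1-\frac1r-\frac1{100r^2}$. Then it has a clique $b_1,\ldots,b_r$ such that the vertices that are non-adjacent to two or more of the $b_i$ have total measure at most $\frac{3}{100r}$.
\end{claim}

\begin{proof}
Let $V_1$ be the vertex set. Given a non-empty $V_i$, choose $y_i\in V_i$ whose neighborhood in $V_i$ has the largest measure, and let $V_{i+1}$ be this neighborhood. If $V_i$ is empty, then so is $V_{i+1}$. The vertices $y_i$ form a clique, so $V_{r+1}=\emptyset$, and the sets $U_i=V_i\setminus V_{i+1}$ with $i\in[r]$ partition $V_1$. Put $u_i=\mu(U_i)$. Let $I$, $C$ and $M$ be the total weights of the ordered pairs that are, respectively, adjacent and in the same part, adjacent and in different parts, and non-adjacent and in different parts. Thus $C+M=1-\sum_i u_i^2$.

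The neighborhood in $V_i$ of any $x\in U_i$ has measure at most $\sum_{j>i}u_j$. Multiplying by $\mu(x)$ and summing over all $x$, we get $I+C/2\leq (C+M)/2$, that is, $I\leq M/2$. The density therefore satisfies
\[
I+C\leq 1-\sum_i u_i^2-\frac M2=1-\frac1r-\sum_i\Big(u_i-\frac1r\Big)^2-\frac M2\;.
\]
By our assumption, $u_i\geq \frac{9}{10r}$ for every $i$, and $M\leq \frac1{50r^2}$.

Now pick $b_i\in U_i$ independently, with probabilities proportional to $\mu$. The expected number of non-adjacent pairs among them is at most $\frac M2\left(\frac{10r}{9}\right)^2\leq\frac1{81}$. Let $Z$ be the measure of the set of vertices that are non-adjacent to some $b_j$ chosen from a part other than their own. Then $\mathbb{E}Z\leq \frac{10r}{9}M\leq \frac1{45r}$, so $Z>\frac3{100r}$ has probability at most $\frac{20}{27}$. As $\frac1{81}+\frac{20}{27}<1$, some outcome is a clique with $Z\leq\frac3{100r}$. Every vertex that is non-adjacent to two of the $b_i$ is counted by $Z$, so this clique is as required.
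\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frames}]
Take $w$ and $\cC$ from Claim \ref{claim:opt} with $d=3$, and set $\gamma=1/2000$, $\eta=1/250$ and $\rho=v/(v+1)$. By \eqref{eq:brec} we have $b_v(3)=(1-1/N)^2\rho$, and by Lemma \ref{lem:monotone} we have $c_v(2)\leq b_v(2)=\rho$. Hence \eqref{eq:link} shows that every $a\in\cC$ satisfies $(1-w(a))^2\geq (1-\gamma/N)(1-1/N)^2$, and so
\begin{equation}\label{eq:maxweight}
w(a)\leq \frac{1+\gamma}{N}\;.
\end{equation}
Call $a$ \emph{heavy} if $w(a)\geq (1-\eta)/N$, and let $h$ be the number of heavy columns. Since $|\cC|\leq N$, we have $N\leq h(1+\gamma)+(N-h)(1-\eta)$. Thus $h\geq \eta N/(\gamma+\eta)=8N/9$, and it remains to find a frame at each heavy column $a$.

Consider the graph on $\cC\setminus\{a\}$ in which $b$ and $c$ are adjacent when $(a,b,c)$ is a basis, with the measure $\mu=w/(1-w(a))$. Adjacent columns restrict to orthogonal columns on every class of $a$. These classes have $v^2$ points, so the graph is $K_{v+2}$-free by Claim \ref{claim:rao}. By the equality in \eqref{eq:link}, its density is
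\[
\frac{c_v(3)}{(1-w(a))^2}\geq \rho\left(1-\frac{\gamma}{N}\right)\left(\frac{N-1}{N-1+\eta}\right)^2\geq \rho-\frac{\rho(\gamma+2\eta)}{N-1}\geq \rho-\frac{1}{100(v+1)^2}\;,
\]
where the first inequality holds as $a$ is heavy, and the last one holds as $N-1=v(v+1)$ and $\gamma+2\eta<1/100$. Let $b_0,\ldots,b_v$ be the clique given by Claim \ref{claim:stability} with $r=v+1$, and put $P_i=\langle a,b_i\rangle$.

If $b\in P_i\setminus\{a\}$ and $c\in P_j\setminus\{a\}$ with $i\neq j$, then \eqref{eq:pencil} gives $a\wedge b\wedge c=a\wedge b_i\wedge b_j$, so $(a,b,c)$ is a basis. In particular the pencils $P_i$ are distinct, and the first condition of Definition \ref{def:frame} holds.

To check the second condition, suppose that $c\in\cC\setminus\{a\}$ is adjacent to $b_j$ for all $j\neq i$. On each class $H$ of $a$, the restrictions of $b_0,\ldots,b_v$ attain equality in Claim \ref{claim:rao}, so $c$ and $b_i$ have the same restriction to $H$. This means that $a\wedge c=a\wedge b_i$, and hence $c\in P_i$. The columns of $\bigcup_i P_i$ other than $a$ therefore have $\mu$-measure at least $1-\frac{3}{100(v+1)}\geq\frac{199}{200}$. By \eqref{eq:maxweight}, their number is at least
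\[
\frac{199}{200}\cdot\frac{(1-w(a))N}{1+\gamma}\geq \frac{199}{200}\cdot\frac{N-1-\gamma}{1+\gamma}\geq \frac{99}{100}(N-1)\;.
\]
Counting $a$ as well completes the proof.
\end{proof}

\section{Proving the main theorem}\label{sec:main}

No weights appear in this section. What remains is the following purely combinatorial statement.

\begin{lemma}\label{lem:primepower}
Let $v\geq 6$, and let $\cC$ be a set of pairwise orthogonal columns of a set $X$ of size $v^3$. If at least $8N/9$ columns of $\cC$ have a frame, then $v$ is a prime power.
\end{lemma}

Together with the results of Section \ref{sec:weighted}, this quickly gives the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $v$ is not a prime power, then $v\geq 6$, and so $N\leq 6v^2/5$. By Lemmas \ref{lem:frames} and \ref{lem:primepower} we have $c_v(3)<\left(1-\frac1{2000N}\right)b_v(3)$. Lemma \ref{lem:monotone} now shows that for every $d\geq 3$,
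\[
\frac{c_v(d)}{b_v(d)}\leq\frac{c_v(3)}{b_v(3)}< 1-\frac{1}{2000N}\leq 1-\frac1{2400v^2}\;.
\]
If $v$ is a prime power, then $c_v(d)=b_v(d)$ by the linear construction and \eqref{eq:ASZ}. Finally, $b_v(d)$ tends to $\prod_{i\geq1}(1-v^{-i})>0$, and $c_v(d)/b_v(d)$ converges since it is non-increasing. This proves the last assertion.
\end{proof}

We turn to Lemma \ref{lem:primepower}, and assume its hypotheses from now on. Note that $|\cC|\leq N$ by Claim \ref{claim:rao}. Fix a column $a\in\cC$ with a frame $P_0,\ldots,P_v$, and fix two different classes $H$ and $H'$ of $a$. We refer to the indices $0,\ldots,v$ as \emph{directions}. By \eqref{eq:pencil}, all columns of $P_i\setminus\{a\}$ have the same restriction to $H$. We call the $v$ classes of this restriction the \emph{$i$-lines} of $H$, and we define the $i$-lines of $H'$ in the same way. By the first condition of Definition \ref{def:frame}, an $i$-line and a $j$-line of $H$ have exactly one common point whenever $i\neq j$.

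\begin{definition}
A permutation of $H$ \emph{preserves} the direction $j$ if it maps $j$-lines onto $j$-lines. For distinct directions $i,j,k$, we let $\Gamma(i;j,k)$ be the group of permutations of $H$ that map every $i$-line onto itself and preserve the directions $j$ and $k$.
\end{definition}

\begin{claim}\label{claim:free}
The identity is the only element of $\Gamma(i;j,k)$ with a fixed point. Consequently, $|\Gamma(i;j,k)|$ divides $v$.
\end{claim}

\begin{proof}
Suppose that $\tau\in\Gamma(i;j,k)$ fixes $x$, and let $L$ be the $j$-line through $x$. Then $\tau$ maps $L$ onto itself. Each point of $L$ is its only common point with some $i$-line, so $\tau$ fixes $L$ pointwise. Every $k$-line meets $L$, and is therefore mapped onto itself. As each point of $H$ is the intersection of an $i$-line and a $k$-line, $\tau$ is the identity. The group thus acts freely on an $i$-line, which has $v$ points.
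\end{proof}

The next claim is the heart of the proof, and it is where the third dimension is used. A second frame allows us to project $H$ onto $H'$ in many ways, and we obtain permutations of $H$ by going over with one projection and returning with another.

\begin{claim}\label{claim:group}
Suppose that some $e\in P_i\setminus\{a\}$ has a frame. Then there are a set $E_i$ of fewer than $(v+1)/8$ directions and a group $A_i$ of permutations of $H$ such that
\begin{enumerate}
\item $|A_i|=v$, and $A_i$ maps every $i$-line onto itself and acts regularly on it, and
\item every element of $A_i$ preserves all directions outside $E_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $Q_0,\ldots,Q_v$ be a frame at $e$. For each direction $j\neq i$, set
\[
S_j=\{t : Q_t\cap (P_j\setminus\{a\})\neq\emptyset\}\;,
\]
and let $S=\bigcup_{j\neq i}S_j$.

We first attach a bijection $\pi_t\colon H\to H'$ to each $t\in S$. By \eqref{eq:pencil}, the partition $e\wedge c$ is the same for all $c\in Q_t\setminus\{e\}$, and we denote it by $m_t$. Since $t\in S$, we can take $c\in P_j\setminus\{a\}$ for some $j\neq i$, and then $(a,e,c)$ is a basis. So each cell of $m_t$ has exactly one point in $H$ and exactly one in $H'$, and we let $\pi_t$ map the former to the latter. If $K$ is a class of any column of $Q_t$, then $K$ is a union of cells of $m_t$, and hence
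\begin{equation}\label{eq:proj}
\pi_t(H\cap K)=H'\cap K\;.
\end{equation}
Applying \eqref{eq:proj} to the classes of $e$, we see that for all $s,t\in S$ the permutation $\pi_s^{-1}\pi_t$ maps every $i$-line of $H$ onto itself. Applying it to a column of $Q_t\cap(P_j\setminus\{a\})$, we see that if $t\in S_j$, then $\pi_t$ maps the $j$-lines of $H$ onto those of $H'$. Thus $\pi_s^{-1}\pi_t$ preserves the direction $j$ whenever $s,t\in S_j$.

If $s\neq t$, then $m_s\wedge m_t$ consists of singletons, because $Q_0,\ldots,Q_v$ is a frame. It follows that $\pi_s(x)\neq\pi_t(x)$ for every $x\in H$. For a fixed $x$, all the points $\pi_t(x)$ lie on one $i$-line of $H'$. We conclude that the maps $\pi_t$ are distinct and that $|S|\leq v$.

Next we show that most of the sets $S_j$ are large. Let $j\neq i$. Since $e\in Q_t\setminus P_j$, the pencils $Q_t$ and $P_j$ are different, so they have at most one common member. Therefore $|S_j|$ is at least the number of columns of $P_j\setminus\{a\}$ that lie in $\bigcup_t Q_t$. By the second condition of Definition \ref{def:frame} and the bound $|\cC|\leq N$, at least $N-(N-1)/50$ columns lie in both $\bigcup_j P_j$ and $\bigcup_t Q_t$. At most $v+1$ of them lie in $P_i$. Hence $\sum_{j\neq i}|S_j|\geq v^2-v(v+1)/50$, that is,
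\begin{equation}\label{eq:deficit}
\sum_{j\neq i}(v-|S_j|)\leq \frac{v(v+1)}{50}\;.
\end{equation}
Let $E_i$ be the set of $j\neq i$ with $|S_j|\leq 5v/6$. The terms in \eqref{eq:deficit} are non-negative, so $|E_i|\leq 6(v+1)/50<(v+1)/8$.

Choose two distinct directions $j,k\notin E_i\cup\{i\}$, and put $A_i=\Gamma(i;j,k)$. Consider any direction $\ell\notin E_i\cup\{i\}$. The sets $S_j$, $S_k$ and $S_\ell$ lie in $S$, and each has more than $5v/6$ elements, so their intersection $T$ has more than $v/2$ elements. Fix $s\in T$. The permutations $\pi_s^{-1}\pi_t$ with $t\in T$ are distinct elements of $A_i$ that preserve $\ell$. The elements of $A_i$ that preserve $\ell$ form a subgroup, whose order divides $v$ by Claim \ref{claim:free} and Lagrange's theorem. As this order exceeds $v/2$, it equals $v$. Thus $|A_i|=v$ and all of $A_i$ preserves $\ell$. Finally, $A_i$ acts freely on each $i$-line by Claim \ref{claim:free}, and hence acts regularly on it.
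\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:primepower}]
At most $(N-1)/100$ columns of $\cC$ lie outside $\bigcup_i P_i$. So the number of columns of $\bigcup_i P_i$ that are different from $a$ and have a frame is at least
\[
\frac{8N}{9}-\frac{N-1}{100}-1>\frac{v(v+1)}{2}\;.
\]
Each $P_i$ contains at most $v$ of them. Hence the number $m$ of directions to which Claim \ref{claim:group} applies is larger than $(v+1)/2$. Fewer than $m(v+1)/8$ pairs $\{i,j\}$ of these directions have $j\in E_i$ or $i\in E_j$, and $m(v+1)/8<\binom m2$. After renaming the directions, we may therefore assume that the claim applies to $0$ and $1$, that $1\notin E_0$, and that $0\notin E_1$.

We first note that every $\tau\in A_0$ commutes with every $\sigma\in A_1$. Indeed, let $x\in H$. The point $\tau\sigma(x)$ lies on the $0$-line through $\sigma(x)$. It also lies on the $1$-line through $\tau(x)$, since $x$ and $\sigma(x)$ are on a common $1$-line and $\tau$ preserves the direction $1$. By the symmetric argument, $\sigma\tau(x)$ lies on the same two lines, so the two points coincide.

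Suppose now, for a contradiction, that $v$ has two different prime factors. The group $A_1$ has $v-1$ non-identity elements, so one of these primes, call it $p$, satisfies
\begin{equation}\label{eq:few}
|\{\sigma\in A_1:\sigma\text{ has order }p\}|\leq \frac{v-1}{2}\;.
\end{equation}
By Cauchy's theorem there is $\tau\in A_0$ of order $p$. Fix $o\in H$, and let $L_k$ denote the $k$-line through $o$. Since $\tau(o)\in L_0\setminus\{o\}$, the $1$-line $L$ through $\tau(o)$ does not contain $o$. Let $D$ be the set of directions outside $\{0,1\}\cup E_0\cup E_1$, so that
\begin{equation}\label{eq:many}
|D|\geq v-1-\frac{v+1}{4}>\frac{v-1}{2}\;.
\end{equation}

For $k\in D$, the line $L_k$ meets $L$ in a single point. As $A_1$ acts regularly on $L$, this point is $\sigma_k\tau(o)$ for a unique $\sigma_k\in A_1$. The lines $L_0,\ldots,L_v$ pairwise meet only in $o$, so they meet $L$ in different points. Hence the elements $\sigma_k$ are distinct, and none of them is the identity, because $\tau(o)$ is the point of $L$ on $L_0$.

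The permutation $\sigma_k\tau$ preserves the direction $k$ and sends $o$ into $L_k$, so it maps $L_k$ onto itself. The same is then true of $(\sigma_k\tau)^p=\sigma_k^p$. Thus $\sigma_k^p(o)\in L_k\cap L_1=\{o\}$, and since $A_1$ acts regularly on $L_1$, we infer that $\sigma_k^p$ is the identity. We have found $|D|$ distinct elements of order $p$ in $A_1$, which is impossible by \eqref{eq:few} and \eqref{eq:many}.
\end{proof}

\end{document}
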